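\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kuv}{\K\langle u,v\rangle}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Tame and wild Borel--Schur algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erdmann, Santana and Yudin divided the Borel--Schur algebras of infinite
representation type into tame and wild ones. We give a shorter proof of their
theorem. The hardest case, $S^+(2,5)$ in characteristic $3$, is reduced to a
tubular algebra by decomposing two representations of quivers of type $A$.
\end{abstract}

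\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\ge0$, and let
$n,r\ge1$. The Borel--Schur algebra $S^+(n,r)$, defined by Green
in~\cite{green}, controls the polynomial representations of degree $r$ of the
group of invertible upper triangular $n\times n$ matrices. Its representation
type was found by Erdmann, Santana and Yudin in two papers. The first one lists
the algebras of finite type. (We include the trivial case $S^+(1,r)=\K$.)

\begin{theorem}[\cite{finite}]\label{finite}
The algebra $S^+(n,r)$ has finite representation type exactly in the following
cases:
\begin{enumerate}[1)]
\item $n=1$ or $r=1$;
\item $n=2$, and either $p=0$, or $p=2$ and $r\le3$, or $p=3$ and $r\le4$, or
$p\ge5$ and $r\le p$.
\end{enumerate}
\end{theorem}

The second paper settles the remaining cases. Its main result, which we prove
anew, is the following.

\begin{theorem}[\cite{ESY}]\label{main}
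A Borel--Schur algebra $S^+(n,r)$ of infinite representation type is tame when
\begin{enumerate}[(a)]
\item $n=2$, $r=5$ and $p=3$, or
\item $n=3$ and $r=2$,
\end{enumerate}
and it is wild in all other cases.
\end{theorem}

The longest part of the proof in~\cite{ESY} is case (a). It starts from the
Auslander--Reiten quiver of $S^+(2,4)$, extracts a poset with $33$ elements by
computing homomorphism spaces, and searches this poset for the wild posets of
Nazarova~\cite{nazarova}. We need none of these steps. Using only the interval
decomposition for quivers of type $A$, we show that all but finitely many
indecomposable $S^+(2,5)$-modules come from an algebra with ten vertices and two
relations. One orbit of a Coxeter transformation shows that this algebra is
tubular. Ringel's theorem that tubular algebras are tame~\cite{ringel} then
plays the part that Nazarova's theorem plays in~\cite{ESY}.

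The wild cases also become easier, as each of them comes from a quiver without
relations. For $n\ge3$ we only count matrices, and need no products and no
assumption on $p$. For $n=2$ we exhibit three wild trees, so the list of minimal
wild algebras with one relation used in~\cite{ESY} is not required.

Some ideas are taken from~\cite{ESY}: the use of idempotents and of coverings
(here in the form of gradings) for the wild cases, and the degeneration of
$S^+(3,2)$ to a special biserial algebra. We obtain such a degeneration from four
identities instead of the multiplication table. No result of~\cite{ESY} is
assumed, and Theorem~\ref{finite} serves only to tell which algebras have
infinite type. The classification has since been used by Wang~\cite{wang} in
the study of other finiteness conditions; we know of no other proof of it.

Section~2 collects general facts on representation type, and Section~3 those on
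Borel--Schur algebras. The wild algebras are treated in Section~4, the algebra
$S^+(3,2)$ in Section~5, and the algebra $S^+(2,5)$ in Section~6. Modules are
finite dimensional left modules, and paths are composed from right to left.

\section{Preliminaries on representation type}

A finite dimensional algebra $A$ is \emph{wild} if there is an
$A$-$\Kuv$-bimodule $F$, free of finite rank over $\Kuv$, such that $F\otimes-$
preserves indecomposability and reflects isomorphism classes. An algebra with a
wild factor algebra is therefore wild. By Drozd's theorem~\cite{drozd}, $A$ is
not wild if and only if the following holds for each $d$: there are finitely many
$A$-$\K[t]$-bimodules $N$, free of finite rank over $\K[t]$, such that all but
finitely many indecomposable modules of dimension $d$ have the form
$N/N(t-\lambda)$ with $\lambda\in\K$. This property passes to the opposite
algebra. An algebra is \emph{tame} if it has infinite type and is not wild.

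We use two classical facts about quivers. A connected acyclic quiver whose graph
is neither Dynkin nor Euclidean has a wild path
algebra~\cite[Chapter~XVIII]{SS}. A representation of a quiver of type $A$, with
any orientation, is a direct sum of \emph{intervals}~\cite{gabriel}; an interval
has $\K$ at some consecutive vertices, identity maps between them, and zero
elsewhere.

The next two lemmas are standard.

\begin{lemma}\label{transfer}
Let $A$ and $B$ be finite dimensional algebras, $L$ a finite dimensional
$A$-$B$-bimodule, and $c$ a constant. Suppose that all but finitely many
indecomposable $A$-modules $V$ have the form $L\otimes_BM$ with
$\dim M\le c\dim V$. If $B$ is not wild, then neither is $A$. In particular, if
$eBe$ is wild for an idempotent $e\in B$, then $B$ is wild.
\end{lemma}

\begin{proof}
As $V$ is indecomposable, we may replace $M$ by one of its indecomposable
summands. Let $N$ run through the finitely many bimodules needed for $B$ in
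dimensions at most $cd$, and put $N'=L\otimes_BN$. Then all but finitely many
indecomposable $A$-modules of dimension $d$ have the form $N'/N'(t-\lambda)$.
Factoring out the $\K[t]$-torsion makes $N'$ free, and changes this quotient for
only finitely many $\lambda$. For the last claim take $L=eB$ and
$M=Be\otimes_{eBe}V$.
\end{proof}

\begin{lemma}\label{graded}
Let $A$ be a finite dimensional $\Z$-graded algebra, and let $\K Q$ be a wild
path algebra, placed in degree zero. Let $L$ be a finite dimensional graded
$A$-$\K Q$-bimodule which is projective over $\K Q$. If $L\otimes-$ is full and
faithful as a functor to the category of graded $A$-modules, then $A$ is wild.
\end{lemma}

\begin{proof}
By \cite[Theorems~3.2 and~4.1]{GG}, an indecomposable graded module stays
indecomposable when its grading is forgotten, and two such modules become
isomorphic only if they differ by a shift.

Let $F$ be a bimodule showing that $\K Q$ is wild. The homogeneous components of
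$L\otimes F$ are finitely generated projective $\Kuv$-modules, hence
free~\cite{cohn}. So the graded modules $L\otimes F\otimes X$ with $X\ne0$ are
all non-zero in the same finite set of degrees, and no two of them differ by a
non-trivial shift. Together with the Krull--Schmidt theorem, this shows that the
bimodule $L\otimes F$ makes $A$ wild.
\end{proof}

\section{Borel--Schur algebras}

Let $v_1,\dots,v_n$ be the standard basis of $\K^n$. The algebra $S=S^+(n,r)$ is
spanned by the operators $g^{\otimes r}$ on $(\K^n)^{\otimes r}$, where $g$ is
invertible and upper triangular. It contains the projections $\xi_\lambda$ onto
the weight spaces, where $\lambda=(\lambda_1,\dots,\lambda_n)$ is a composition of
$r$ with non-negative parts.

Green's basis of $S$ has one element for each upper triangular $n\times n$ matrix
$(a_{st})$ of non-negative integers with sum $r$; see~\cite{green}. This element
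is the sum of all distinct tensor products of matrix units in which $e_{st}$
occurs $a_{st}$ times. Hence
\begin{equation}\label{count}
\dim\xi_\mu S\xi_\lambda=
\#\{\text{such matrices with row sums $\mu$ and column sums $\lambda$}\}.
\end{equation}
In particular $\xi_\lambda S\xi_\lambda=\K\xi_\lambda$, and
$\xi_\mu S\xi_\lambda=0$ unless $\mu$ \emph{dominates} $\lambda$, which means that
$\mu_1+\dots+\mu_s\ge\lambda_1+\dots+\lambda_s$ for all $s$.

Define $E_s^{(m)}\in S$ by $(1+te_{s,s+1})^{\otimes r}=\sum_m t^mE_s^{(m)}$, and
put $E_s=E_s^{(1)}$. Then
\begin{equation}\label{divided}
E_s^{(a)}E_s^{(b)}=\binom{a+b}{a}E_s^{(a+b)}.
\end{equation}
The matrices $1+te_{s,s+1}$ and the diagonal matrices generate the triangular
group. So the $E_s^{(m)}$ and the $\xi_\lambda$ generate $S$.

Now let $n=2$ and $p>0$, and abbreviate the weight $(r-i,i)$ to $i$. Green's basis
consists of the elements $E_1^{(m)}\xi_i=\xi_{i-m}E_1^{(m)}\xi_i$ with
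$0\le m\le i\le r$. The divided power algebra defined by \eqref{divided} is
$\K[\alpha_0,\alpha_1,\dots]/(\alpha_0^p,\alpha_1^p,\dots)$, where
$\alpha_d=E_1^{(p^d)}$. This gives the known description of the modules
(compare~\cite{finite}).

\begin{proposition}\label{modules}
For $p>0$, an $S^+(2,r)$-module is the same as a vector space
$V=V_0\oplus\dots\oplus V_r$ with commuting operators $\alpha_0,\alpha_1,\dots$
such that $\alpha_d^p=0$ and $\alpha_dV_i\subseteq V_{i-p^d}$. Here $V_i=0$ for
$i<0$.
\end{proposition}

Thus $S^+(2,r)$ is a factor algebra of $S^+(2,r+1)$. Moreover, any choice of
degrees for the $\alpha_d$ gives a $\Z$-grading of $S^+(2,r)$ with the $\xi_i$ in
degree zero. As in~\cite{ESY}, we write $\alpha,\beta,\gamma$ for
$\alpha_0,\alpha_1,\alpha_2$.

\section{Borel--Schur algebras of wild representation type}

By Theorem~\ref{finite}, the two propositions of this section cover all algebras
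of infinite type other than those in Theorem~\ref{main}(a) and (b).

\subsection{The algebras $S^+(n,r)$ with $n\ge3$}

\begin{proposition}
The algebra $S=S^+(n,r)$ is wild if $n\ge3$ and $r\ge3$, and also if $n\ge4$ and
$r\ge2$.
\end{proposition}

\begin{proof}
In the two cases take, respectively, the following weights, padded with zeros:
\[
\begin{array}{lll}
\lambda=(r-3,2,1), & \mu=(r-2,2,0), & \nu=(r-1,0,1);\\[0.5ex]
\lambda=(r-2,0,1,1), & \mu=(r-1,0,1,0), & \nu=(r-2,2,0,0).
\end{array}
\]
Both $\mu$ and $\nu$ strictly dominate $\lambda$, and neither dominates the other.

We apply \eqref{count}. In the first case a matrix is determined by the position
of the $1$ in column $3$. This lies in row $1$ or $2$ for $\mu$, and in row $3$ for
$\nu$. In the second case the $1$'s in columns $3$ and $4$ lie in rows $1$ and $3$,
in either order, for $\mu$, and both lie in row $2$ for $\nu$. So in each case
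$\dim\xi_\mu S\xi_\lambda=2$ and $\dim\xi_\nu S\xi_\lambda=1$. For
$e=\xi_\lambda+\xi_\mu+\xi_\nu$, the algebra $eSe$ is therefore the path algebra of
\[
\xymatrix{\mu & \lambda \ar@<0.5ex>[l] \ar@<-0.5ex>[l] \ar[r] & \nu .}
\]
This is wild, and Lemma~\ref{transfer} applies.
\end{proof}

\subsection{The algebras $S^+(2,r)$}

\begin{proposition}
The algebra $S^+(2,r)$ is wild if $p=2$ and $r\ge4$, if $p=3$ and $r\ge6$, and if
$p\ge5$ and $r\ge p+1$.
\end{proposition}

\begin{proof}
It suffices to treat the least $r$ in each case. Consider the following diagrams.
In the last two, horizontal edges stand for $\alpha$ and vertical edges for
$\beta$.
\[
p=2:\quad
\vcenter{\xymatrix{
 & 4 \ar[dl]_{\alpha} \ar[d]^{\beta} \ar[dr]^{\gamma} & 1 \ar[d]^{\alpha}
 & 2 \ar[dl]^{\beta} \ar[d]^{\alpha} \\
3 & 2 & 0 & 1 }}
\qquad\quad
p=3:\quad
\vcenter{\xymatrix@R=3ex@C=3.5ex{
 & 6 \ar@{=}[r] \ar[d] & 5 \ar[r] \ar@{-->}[d] & 4 \\
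4 \ar[r] \ar@{-->}[d] & 3 \ar[r] \ar[d] & 2 \\
1 \ar@{=}[r] & 0 }}
\]
\[
p\ge5:\quad
\vcenter{\xymatrix@R=3ex@C=3ex{
 & & & p+1 \ar@{=}[r] \ar[d] & p \ar[r] \ar@{-->}[d]
 & p-1 \ar[r] & p-2 \ar[r] & p-3 \\
4 \ar[r] & 3 \ar[r] & 2 \ar[r] & 1 \ar[r] & 0 }}
\]
Let $Q$ be the quiver obtained by deleting the dashed arrows and contracting the
equality signs. It is a tree which properly contains $\widetilde D_5$,
$\widetilde D_4$ or $\widetilde E_7$, respectively. So $\K Q$ is wild.

A representation of $Q$ fills in the diagram: equality signs are identity maps,
and dashed arrows are the composites that make the squares commute. Let $V_i$ be
the direct sum of the spaces at the nodes labelled $i$, and let $\alpha$, $\beta$,
$\gamma$ act as drawn and by zero otherwise. For $p=2$ all products of two
operators vanish. For odd $p$, no row or column has more than $p$ nodes, and
$\alpha\beta$ and $\beta\alpha$ vanish except at the upper left corner of a square,
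where they agree. So $V$ is a module by Proposition~\ref{modules}. The resulting
functor is $L\otimes-$, where $L$ is a direct sum of projective right
$\K Q$-modules, one for each node.

Give $\alpha$, $\beta$, $\gamma$ degree $1$ if $p=2$. For odd $p$, give $\alpha$
degree $0$ and $\beta$ degree $1$. Then $V$ is graded by the rows of the diagram. No
label occurs twice in a row, so a homomorphism of graded modules is a family of
linear maps, one for each node, which commutes with all edges. This is the same
as a morphism of representations of $Q$. Now apply Lemma~\ref{graded}.
\end{proof}

\section{Tame representation type: the algebra $S^+(3,2)$}

We use the following two results.
\begin{itemize}
\item A bound quiver algebra is \emph{special biserial} if at most two arrows
start and at most two arrows end at each vertex, and every arrow extends in at
most one way on each side to a non-zero path of length two. Such an algebra is
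not wild~\cite{WW}.
\item An algebra $A_0$ is a \emph{degeneration} of $A$ if its structure constants
lie in the Zariski closure of the set of structure constants of $A$ with respect
to all bases. If $A_0$ is not wild, then $A$ is not wild~\cite{geiss}.
\end{itemize}

\begin{proposition}
The algebra $S=S^+(3,2)$ is not wild, in any characteristic.
\end{proposition}

\begin{proof}
Write $ij$ for the weight of $v_i\otimes v_j$. By Section~3, $S$ is generated by the
$\xi_\lambda$ and the arrows of the quiver $Q$ below. Here $b_1,b_2,c$ are the
non-zero weight components of $E_1$, and $a_1,a_2,d$ are those of $E_2$, while
$b=E_1^{(2)}$ and $a=E_2^{(2)}$.
\[
\xymatrix@R=3ex{
33 \ar[r]_{a_1} \ar@/^4ex/[rr]^{a} & 23 \ar[r]^{a_2} \ar[dr]_{c}
 & 22 \ar[r]^{b_1} \ar@/^4ex/[rr]^{b} & 12 \ar[r]_{b_2} & 11 \\
 & & 13 \ar[ur]_{d} }
\]
In $S$ we have
\begin{equation}\label{four}
a_2a_1=2a,\qquad b_2b_1=2b,\qquad b_1a=dca_1,\qquad ba_2=b_2dc.
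\end{equation}
The first two identities are instances of \eqref{divided}. Both sides of the third
send $v_3\otimes v_3$ to $v_1\otimes v_2+v_2\otimes v_1$. Both sides of the fourth
send each of $v_2\otimes v_3$ and $v_3\otimes v_2$ to $v_1\otimes v_1$.

Give $c$ and $d$ degree $0$ and the other arrows degree $1$. Filter $S$ by the
subspaces $S_{\le k}$ spanned by the paths of degree at most $k$. The associated
graded algebra $\gr S$ is again generated by the vertices and arrows of $Q$. In
\eqref{four} each left side has degree $2$ and each right side has degree $1$. So
$\gr S$ is a factor algebra of
\[
\K Q/(a_2a_1,\ b_2b_1,\ b_1a,\ ba_2),
\]
which is special biserial. Hence $\gr S$ is not wild.

Choose a basis of $S$ adapted to the filtration, and multiply each basis element
of degree $k$ by $t^k$, where $t\in\K^*$. The structure constants of $S$ in the new
basis are polynomials in $t$, and their values at $t=0$ are those of $\gr S$. Thus
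$\gr S$ is a degeneration of $S$, and $S$ is not wild.
\end{proof}

This proves Theorem~\ref{main}(b).

\section{Tame representation type: the algebra $S^+(2,5)$ in characteristic $3$}

Let $p=3$ and $A=S^+(2,5)$. By Proposition~\ref{modules}, an $A$-module is a space
$V=V_0\oplus\dots\oplus V_5$ with operators $\alpha$ and $\beta$ such that
\[
\alpha V_i\subseteq V_{i-1},\qquad \beta V_i\subseteq V_{i-3},\qquad
\alpha\beta=\beta\alpha,\qquad \alpha^3=0.
\]

\subsection{A tubular algebra}

Let $B$ be the algebra whose modules are the diagrams of vector spaces
\begin{equation}\label{B}
\vcenter{\xymatrix@R=3ex@C=3.5ex{
 & & U_4 \ar[d] & & W_5 \ar[r] \ar[d] & W_4 \ar[r] \ar[d] & W_3 \\
U_2 \ar[r] & U_1 & Z \ar[l] \ar[r] & U_3 \ar[r] & W_2 \ar[r] & W_1 }}
\end{equation}
in which the square commutes and the composite from $U_4$ to $W_1$ is zero. We name
the vertices after the spaces they carry.

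We need the following special case of the tameness of tubular algebras;
see~\cite[Chapter~5]{ringel} or~\cite[Section~XIX.3]{SS}.

\begin{theorem}[Ringel]\label{tubular}
Let $H$ be the path algebra of a quiver of type $\widetilde E_8$, and let $R$ be a
simple regular $H$-module in the tube of rank $5$. Then the one-point extension of
$H$ by $R$ is tubular of type $(2,3,6)$, and so is not wild. By duality, the
one-point coextension is not wild either.
\end{theorem}

\begin{lemma}\label{Btame}
The algebra $B$ is not wild.
\end{lemma}

\begin{proof}
Deleting $W_1$ from \eqref{B} leaves a star with centre $Z$ and arms of lengths
$1$, $2$, $5$. Its path algebra $H$ has type $\widetilde E_8$. Let $R$ be the
indecomposable $H$-module with $\K$ at $Z,U_3,W_2,W_5,W_4$ and zero elsewhere. A
$B$-module is an $H$-module together with a homomorphism from it to
$R\otimes_\K W_1$. That is, $B$ is the one-point coextension of $H$ by $R$.

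The Coxeter transformation of $H$ is obtained by applying the simple reflections
in the order $U_1,W_2,W_3,W_4,U_3,U_2,Z,W_5,U_4$. It permutes the following five
vectors cyclically.
\[
\begin{array}{r|ccccccccc}
 & U_2&U_1&U_4&Z&U_3&W_2&W_5&W_4&W_3\\ \hline
\underline{\dim}\,R &0&0&0&1&1&1&1&1&0\\
 &1&1&1&1&1&1&1&1&1\\
 &0&1&1&2&1&1&0&0&0\\
 &1&1&0&1&1&0&0&0&0\\
 &0&1&1&1&1&1&1&0&0\\ \hline
\text{sum}&2&4&3&6&5&4&3&2&1
\end{array}
\]
So $R$ is regular and lies in the tube of rank $5$, the ranks of the tubes being
$1$, $2$, $3$ and $5$. The sum is the minimal imaginary root, so $R$ has regular
length one. Theorem~\ref{tubular} applies.
\end{proof}

Given a $B$-module $M$ as in \eqref{B}, let $U_0$ be the pushout of
$U_1\leftarrow Z\rightarrow U_3$. We obtain a commutative diagram
\begin{equation}\label{T}
\vcenter{\xymatrix@R=3ex@C=3.5ex{
 & & & W_5 \ar[r] \ar[d] & W_4 \ar[r] \ar[d] & W_3 \\
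 & U_4 \ar[r] \ar[d] & U_3 \ar[r] \ar[d] & W_2 \ar[r] & W_1 \\
U_2 \ar[r] & U_1 \ar[r] & U_0 }}
\end{equation}
whose middle row has composite zero. Put $U_5=W_0=0$ and $V_i=U_i\oplus W_i$. Let
$\alpha$ act horizontally and $\beta$ vertically, and by zero where no arrow is
drawn. This is an $A$-module, which we call $\Phi(M)$. The functor $\Phi$ is
$\K$-linear and right exact, so it is given by tensoring with a bimodule. We show
that its image contains all but finitely many indecomposable modules.

\subsection{Removing finitely many modules}

The second part of the next proof splits off string modules. It is in the spirit
of the functorial filtration method of Gelfand and Ponomarev, for which
see~\cite{dihedral}.

\begin{lemma}\label{exceptions}
All but finitely many indecomposable $A$-modules $V$ satisfy:
\begin{enumerate}[(i)]
\item $V_0=\alpha V_1+\beta V_3$;
\item $\alpha^2\beta V_5=0$;
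\item every $y\in V_4$ with $\beta y\in\alpha^2V_3$ lies in
$\ker\alpha^2+\ker\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then the simple module of weight $0$ is a summand of $V$.

The projective module $P=A\xi_5$ has basis $\alpha^i\beta^j\xi_5$, with
$0\le i\le2$ and $0\le j\le1$. Its socle is spanned by $\alpha^2\beta\xi_5$, which
has weight $0$. Since $\dim P=6=\dim\xi_0A$, it is the injective hull of this
socle. If (ii) fails, then $P$ embeds in $V$, and so $V\cong P$.

For (iii), consider the following representation of a quiver of type $A_{12}$,
with $\alpha$ horizontal and $\beta$ vertical, and decompose it into intervals.
\[
\xymatrix@R=2.5ex@C=3ex{
 & & & & & & V_5 \ar[r] \ar[d] & V_4 \ar[r] & V_3 \\
 & & & & V_4 \ar[r] \ar[d] & V_3 \ar[r] & V_2 \\
 & & V_3 \ar[r] \ar[d] & V_2 \ar[r] & V_1 \\
V_2 \ar[r] & V_1 \ar[r] & V_0 }
\]
Label the vertices of the row beginning with $V_i$ by $(i,0),(i,1),(i,2)$, so that
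$(i,m)$ carries $V_{i-m}$.

Suppose first that no summand contains both middle rows. Let $y\in V_4$, placed at
$(4,0)$, satisfy $\beta y\in\alpha^2V_3$. Consider a summand in which $y$ has a
non-zero component. If it does not contain $(3,2)$, then $\beta$ kills this
component. If it does, then it also contains $(3,0)$, because
$\beta y\in\alpha^2V_3$. It therefore misses $(4,2)$, and $\alpha^2$ kills the
component. So (iii) holds.

Now suppose that some summand, supported on the interval $I$, contains both middle
rows. Let $Y_I$ be the $A$-module with basis $y_k$, $k\in I$, on which $\alpha$ and
$\beta$ act along the arrows inside $I$ and by zero otherwise. There are sixteen
possible $I$, so it suffices to show that $Y_I$ is a summand of $V$.

The inclusion of the interval and the projection onto it give weight vectors
$x_k\in V$ and linear forms $\varphi_k$ on $V$, for $k\in I$. Each $\varphi_k$
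vanishes on the other weight spaces, and $\varphi_k(x_k)=1$. Define
\[
f\colon Y_I\to V,\quad y_k\mapsto x_k,\qquad\qquad
g\colon V\to Y_I,\quad x\mapsto\sum_{k\in I}\varphi_k(x)y_k.
\]
These maps respect the arrows that are drawn. Since $I$ contains the middle rows,
for $(i,m)\in I$ we have
\begin{equation}\label{rows}
x_{i,m}=\alpha^mx_{i,0}\quad\text{if } i\ge3,\qquad\quad
\varphi_{i,m}=\varphi_{i,2}\,\alpha^{2-m}\quad\text{if } i\le4.
\end{equation}

To see that $f$ is a homomorphism, we must check that $\alpha$ and $\beta$ kill
$x_k$ when no corresponding arrow leaves $k$. For $i=2$ this follows from the
weights. For $i\ge3$ we have $\alpha x_{i,2}=\alpha^3x_{i,0}=0$, and then
$\beta x_{i,m}=\alpha^mx_{i-1,2}=0$ for $m\ge1$.

Dually, for $g$ we must check that $\varphi_k\alpha$ and $\varphi_k\beta$ vanish when
no corresponding arrow enters $k$. For $i=5$ this follows from the weights. For
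$i\le4$ we have $\varphi_{i,0}\alpha=\varphi_{i,2}\alpha^3=0$, and then
$\varphi_{i,m}\beta=\varphi_{i+1,0}\alpha^{2-m}=0$ for $m\le1$.

Finally, let $(i,m)$ and $(j,l)$ be vertices of $I$ of the same weight, with $i>j$.
Then $m>l$, and \eqref{rows} gives
$\varphi_{j,l}(x_{i,m})=\varphi_{j,2}(\alpha^{2-l+m}x_{i,0})=0$. So the matrix of
$gf$ is unitriangular, and $f$ splits.
\end{proof}

\subsection{The remaining modules come from $B$}

\begin{proposition}\label{dense}
If an $A$-module $V$ satisfies conditions (i)--(iii) of Lemma~\ref{exceptions},
then $V\cong\Phi(M)$ for a $B$-module $M$ with $\dim M\le2\dim V$.
\end{proposition}

\begin{proof}
Put $G=\alpha V_3+\beta V_5\subseteq V_2$. Decompose into intervals the
representation
\[
G\hookrightarrow V_2\xrightarrow{\ \alpha\ }V_1\xleftarrow{\ \beta\ }V_4
\xrightarrow{\ \alpha\ }V_3\xrightarrow{\ \alpha\ }V_2,
\]
whose positions we number $1,\dots,6$ from the left.

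The interval $[1,6]$ does not occur. Indeed, its basis vector $y\in V_4$ would lie
outside $\ker\alpha^2+\ker\beta$ and would satisfy
$\beta y\in\alpha G=\alpha^2V_3+\beta\alpha V_5$. But then
$\beta(y-\alpha z)\in\alpha^2V_3$ for some $z\in V_5$, and
$\alpha z\in\ker\alpha^2$. This contradicts (iii).

Let $W$ be the sum of the summands of types $[1,j]$, $[4,4]$ and $[4,5]$, and let
$U$ be the sum of all the others. Positions $2$ to $5$ give decompositions
$V_i=U_i\oplus W_i$, for $1\le i\le4$, which are compatible with the maps
$V_2\to V_1\leftarrow V_4\to V_3$. Put $W_5=V_5$ and $U_0=V_0$. To see that $V$ has
the shape \eqref{T}, it remains to check the following.
\begin{enumerate}[(1)]
\item $\alpha U_3+\beta W_5\subseteq W_2$. This holds because $G\subseteq W_2$.
\item $\alpha W_3=0$, because no summand of $W$ reaches position $6$.
\item $\alpha W_1=0$, because $W_1=\alpha G$, and $\alpha^2G=0$ by (ii).
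\item $\beta W_3=0$, because $W_3=\alpha W_4$, and so
$\beta W_3=\alpha\beta W_4\subseteq\alpha W_1$.
\item $\alpha W_5\subseteq W_4$. Let $y\in\alpha V_5$, and let $y'$ be its component
in $U_4$. Since $\beta y\in\alpha G=W_1$, we have $\beta y'=0$. Since
$\alpha^2y=0$ and $\alpha^2W_4=0$, we have $\alpha^2y'=0$. So $y'$ lies in the sum of
the summands $[4,4]$ and $[4,5]$, and therefore $y'=0$.
\end{enumerate}

Now let $Z$ be the pullback of $U_1\to U_0\leftarrow U_3$, and let $U_4\to Z$ be the
induced map. (This is a reflection at the sink $U_0$ in the sense of~\cite{APR}.)
We obtain a $B$-module $M$ with $\dim M\le2\dim V$. By (i), the map
$U_1\oplus U_3\to U_0$ is surjective. So $U_0$ is the pushout of
$U_1\leftarrow Z\rightarrow U_3$, and $V\cong\Phi(M)$.
\end{proof}

By Lemma~\ref{exceptions} and Proposition~\ref{dense}, the functor $\Phi$ satisfies
the hypothesis of Lemma~\ref{transfer}. As $B$ is not wild by Lemma~\ref{Btame},
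neither is $A$. This gives Theorem~\ref{main}(a) and completes the proof of
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{APR} M.~Auslander, M.~I.~Platzeck and I.~Reiten,
Coxeter functors without diagrams,
\emph{Trans. Amer. Math. Soc.} 250 (1979), 1--46.

\bibitem{cohn} P.~M.~Cohn,
\emph{Free rings and their relations}, 2nd ed., Academic Press, 1985.

\bibitem{drozd} Yu.~A.~Drozd,
Tame and wild matrix problems, in \emph{Representation theory II},
Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem{finite} K.~Erdmann, A.~P.~Santana and I.~Yudin,
On Auslander--Reiten sequences for Borel--Schur algebras,
\emph{J. Algebra Appl.} 17 (2018); arXiv:1306.1770.

\bibitem{ESY} K.~Erdmann, A.~P.~Santana and I.~Yudin,
Representation type of Borel--Schur algebras,
\emph{Algebr. Represent. Theory} 24 (2021); arXiv:1912.05387.

\bibitem{gabriel} P.~Gabriel,
Unzerlegbare Darstellungen I, \emph{Manuscripta Math.} 6 (1972), 71--103.

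\bibitem{geiss} C.~Geiss,
On degenerations of tame and wild algebras,
\emph{Arch. Math.} 64 (1995), 11--16.

\bibitem{GG} R.~Gordon and E.~L.~Green,
Graded Artin algebras, \emph{J. Algebra} 76 (1982), 111--137.

\bibitem{green} J.~A.~Green,
On certain subalgebras of the Schur algebra,
\emph{J. Algebra} 131 (1990), 265--280.

\bibitem{nazarova} L.~A.~Nazarova,
Partially ordered sets of infinite type,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 39 (1975), 963--991.

\bibitem{dihedral} C.~M.~Ringel,
The indecomposable representations of the dihedral $2$-groups,
\emph{Math. Ann.} 214 (1975), 19--34.

\bibitem{ringel} C.~M.~Ringel,
\emph{Tame algebras and integral quadratic forms},
Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{SS} D.~Simson and A.~Skowro\'nski,
\emph{Elements of the representation theory of associative algebras}, Vol.~3,
Cambridge University Press, 2007.

\bibitem{WW} B.~Wald and J.~Waschb\"usch,
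Tame biserial algebras, \emph{J. Algebra} 95 (1985), 480--500.

\bibitem{wang} Q.~Wang,
Finiteness conditions for Borel--Schur algebras, arXiv:2310.00358.

\end{thebibliography}

\end{document}
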